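\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\remarks}{\noindent\textbf{Remarks. }}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\proofof}[1]{\noindent\textbf{Proof of #1. }}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{An exact recurrence classification for random walk\\ in an independent random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for transience, null recurrence and ergodicity of the nearest-neighbour walk on $\Z^+$ in any uniformly elliptic environment with independent sites. The conditions are explicit series in the means and variances of the log-odds. In particular we classify every vanishing perturbation of Sinai's regime in the model of Menshikov and Wade, closing the gap in their criteria and removing their restrictions on the perturbation. Uniform ellipticity can be replaced by a three-series condition, which admits heavy tails and cannot be relaxed by any unbounded factor.
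\end{abstract}

\section{Introduction}

The type of a nearest-neighbour random walk on $\Z^+=\{0,1,2,\ldots\}$ is well understood at two extremes. In an i.i.d.\ environment it is decided by the sign of the mean log-odds of a step \cite{solomon}, and mean zero is the null-recurrent regime of Sinai \cite{sinai}. In a deterministic environment with vanishing drift it is decided by drifts of order $1/n$ \cite{lamperti,mai}. This paper gives one criterion that covers both extremes and all the uniformly elliptic independent environments between them.

The closest earlier work is that of Menshikov and Wade \cite{mw}, who added to Sinai's environment a perturbation of size $\chi(n)\to0$. They found that the critical size is of order $n^{-1/2}(\log\log n)^{1/2}$, and refined this to any fixed number of iterated logarithms. Their main theorem, recalled below, requires $\chi$ to stay on one side of one of these thresholds. It does not cover functions that lie between the thresholds or oscillate across them, and it assumes that the first-order effect of the perturbation is nonzero.

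Speeds and localization in such environments were studied in \cite{mw2,gps}. Hryniv, Menshikov and Wade \cite{hmw} found the critical exponents for a perturbed environment without uniform ellipticity, leaving aside the critical values. Oraby and Telcs \cite{ot} treat independent environments with small variances and mean log-odds asymptotic to a multiple of $1/n$, again away from the critical value.

Our criterion has the form of the Kolmogorov--Erd\H{o}s--Feller test \cite{erdos,feller}, applied to a boundary obtained from the tails of the resistance series of the averaged environment. This boundary is always nondecreasing, but it has no other regularity, whereas the classical test assumes that it is still nondecreasing after division by the standard deviation. We therefore prove the test that we need. For Brownian motion, tests without that assumption are known; see \cite{keprta}. The use of truncated variances goes back to Feller \cite{feller46}, Bai \cite{bai} and Einmahl \cite{einmahl}, and moment series like our hypothesis appear in laws of the iterated logarithm \cite{wittmann,el}. Our main tools, Cram\'er's change of measure and a last-exit decomposition, are classical.

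We now define the model. The \emph{environment} $\omega=(p_1,p_2,\ldots)$ is a sequence of independent $(0,1)$-valued random variables, with law $\bbP$ and expectation $\bbE$. Given $\omega$, the Markov chain $\eta_t(\omega)$ moves from $n\ge1$ to $n-1$ with probability $p_n$, and to $n+1$ with probability $q_n=1-p_n$. From $0$ it moves to $0$ or $1$ with equal probabilities. \emph{Ergodic} means positive recurrent. Put
\[
X_n:=\log(p_n/q_n),\qquad V_n:=X_1+\cdots+X_n .
\]
The environment is \emph{uniformly elliptic} if the $X_n$ are uniformly bounded.

The model of \cite{mw} is the following special case. Fix $\eps\in(0,1/2)$. Let $(\xi_n,Y_n)$ be i.i.d.\ pairs with $\eps\le\xi_n\le1-\eps$ and $|Y_n|\le1$, let $\chi(n)\ge0$ tend to $0$, and set
\begin{equation}\label{model}
p_n=\xi_n+Y_n\chi(n),
\end{equation}
clipped to $[\eps/2,1-\eps/2]$. The clipping affects only finitely many $n$. The unperturbed environment is in Sinai's regime if $\zeta:=\log(\xi_1/(1-\xi_1))$ satisfies
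\begin{equation}\label{sinai}
\bbE[\zeta]=0,\qquad \sigma^2:=\Var[\zeta]>0 .
\end{equation}
In that case Taylor expansion gives, for large $n$,
\begin{equation}\label{taylor}
\bbE[X_n]=\sum_{r\ge1}\lambda_r\chi(n)^r,\qquad
\lambda_r:=\frac1r\,\bbE\left[\frac{Y_1^r}{(1-\xi_1)^r}-\frac{(-Y_1)^r}{\xi_1^r}\right].
\end{equation}

Write $\log_k$ for the $k$-fold iterated logarithm. Let $\varphi_k(n;d)^2$ be $d\log_{k+1}n$ plus the first $k$ terms of $2\log_2n+3\log_3n+2\log_4n+2\log_5n+\cdots$, and let
\[
\chi_{k,d}(n):=\frac{\sigma}{2|\lambda_1|}\,n^{-1/2}\varphi_k(n;d).
\]
Theorem 7 of \cite{mw} assumes $\lambda_1\ne0$. It states that the walk is null-recurrent if eventually $\chi\le\chi_{k,d}$ for some $k$ and $d<0$. If eventually $\chi\ge\chi_{k,d}$ for some $k$ and $d>0$, the walk is ergodic when $\lambda_1>0$ and transient when $\lambda_1<0$.

Section \ref{results} states our results, beginning with this model and ending with the most general setting. Section \ref{proofs} contains the proofs.

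\section{Main results}\label{results}

Define a nonincreasing function on $[-\infty,\infty)$ by
\[
\Psi(y):=ye^{-y^2/2}\quad(y\ge1),\qquad \Psi(y):=\Psi(1)\quad(y<1).
\]
Our first theorem classifies all perturbations (\ref{model}) of Sinai's regime.

\begin{theorem}\label{tmw}
Assume (\ref{model}) and (\ref{sinai}). If every $\lambda_r$ vanishes, then $\eta_t(\omega)$ is null-recurrent for a.e.\ $\omega$. Otherwise let $r$ be the least index with $\lambda_r\ne0$, and put
\[
g_n:=\sum_{j=1}^n|\bbE[X_j]|,\qquad
K:=\sum_{n\ge1}\frac1n\,\Psi\left(\frac{g_n}{\sigma\sqrt n}\right).
\]
\begin{itemize}
\item[(i)] If $K<\infty$ and $\lambda_r>0$, then $\eta_t(\omega)$ is ergodic for a.e.\ $\omega$.
\item[(ii)] If $K=\infty$, then $\eta_t(\omega)$ is null-recurrent for a.e.\ $\omega$.
\item[(iii)] If $K<\infty$ and $\lambda_r<0$, then $\eta_t(\omega)$ is transient for a.e.\ $\omega$.
\end{itemize}
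If $\chi(n)=O(1/\log\log n)$, then $g_n$ may be replaced by $|\lambda_r|\sum_{j\le n}\chi(j)^r$.
\end{theorem}

\remarks (a) For $\chi=\chi_{k,d}$ we have $g_n=\sigma\sqrt n\,\varphi_k(n;d)(1+O(1/\log n))$, so $K<\infty$ exactly when $d>0$. Since $|\bbE[X_n]|$ increases with $\chi(n)$ for large $n$, Theorem 7 of \cite{mw} follows by comparison.

(b) The iterated logarithm scale is not a threshold for irregular perturbations. Suppose $\lambda_1<0$, and let $\chi(n)=n^{-1/4}$ except on intervals $(L_i,N_i]$, $i\ge2$, where $\chi=0$. Here $L_i$ grows very fast, and $N_i$ is the first $n>L_i$ with $g_n\le2\sigma\sqrt{n\log i}$. The $i$th interval contributes $O(i^{-2})$ to $K$, the next $N_i^{7/8}$ sites contribute $O(N_i^{-1/8})$, and elsewhere $g_n\ge cn^{5/8}$. So the walk is transient, although $\liminf g_n/\sqrt{n\log\log n}=0$.
\medskip

We turn to general independent environments. Given real numbers $\mu_n$ and nonnegative numbers $\sigma_n^2$, define
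\[
m_n:=\sum_{j=1}^n\mu_j,\qquad v_n:=1+\sum_{j=1}^n\sigma_j^2,\qquad
G_n^\pm:=-\log\sum_{k\ge n}e^{\pm m_k}\in[-\infty,\infty),
\]
and for any sequence $g=(g_n)$ let
\[
J(g):=\sum_{n\ge1}\frac{\sigma_n^2}{v_n}\,\Psi\left(\frac{g_n}{\sqrt{v_n}}\right).
\]
The classification uses two mutually exclusive conditions:
\begin{gather}
\sum_n e^{m_n}<\infty\quad\text{and}\quad J(G^+)<\infty;\tag{T}\\
\sum_n e^{-m_n}<\infty\quad\text{and}\quad J(G^-)<\infty.\tag{E}
\end{gather}

\begin{theorem}\label{tue}
Suppose that the environment is uniformly elliptic, and take $\mu_n=\bbE[X_n]$ and $\sigma_n^2=\Var[X_n]$.
\begin{itemize}
\item[(i)] If (E) holds, then $\eta_t(\omega)$ is ergodic for a.e.\ $\omega$.
\item[(ii)] If neither (E) nor (T) holds, then $\eta_t(\omega)$ is null-recurrent for a.e.\ $\omega$.
\item[(iii)] If (T) holds, then $\eta_t(\omega)$ is transient for a.e.\ $\omega$.
\end{itemize}
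\end{theorem}

\remarks (a) The means may change sign arbitrarily, and the variances may vanish or oscillate. Thus Theorem \ref{tue} also covers (\ref{model}) when (\ref{sinai}) fails. For instance, let $\xi_1=1/2$ and $\chi(n)=a/n$, the case omitted from Theorem 3(iv) of \cite{mw}. Then $v_n$ is bounded and $m_n=4a\bbE[Y_1]\log n+O(1)$. The walk is ergodic if $4a\bbE[Y_1]>1$, transient if $4a\bbE[Y_1]<-1$, and null-recurrent otherwise.

(b) The regimes of Lamperti and Sinai can act together. Let $X_n-\mu_n=\pm n^{-1/2}$ with equal probabilities, and let $m_n=-\log n-c(\log n\log_3n)^{1/2}$ for large $n$, with $c>0$. Then $v_n=\log n+O(1)$ and $G_n^+=c(\log n\log_3n)^{1/2}+O(\log_2n)$. The walk is transient if and only if $c>\sqrt2$.
\medskip

The next two results do not assume uniform ellipticity. The first includes every deterministic or bounded independent perturbation of i.i.d.\ log-odds with finite positive variance, provided that $v_n$ grows linearly. It also covers the finite-variance model in Section 2.2 of \cite{hmw}, which is therefore null-recurrent at its critical exponent.

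\begin{theorem}\label{tvar}
Let $\mu_n=\bbE[X_n]$. Suppose that all the variables $|X_n-\mu_n|$ are stochastically dominated by one random variable $\Xi$ with $\bbE[\Xi^2]<\infty$. Take
\[
\sigma_n^2=\bbE\big[(X_n-\mu_n)^2;\,|X_n-\mu_n|\le\sqrt n\,\big],
\]
and suppose that $\liminf v_n/n>0$. Then (i)--(iii) of Theorem \ref{tue} hold.
\end{theorem}

For a symmetric law and a mildly regular perturbation, no moments are needed.

\begin{theorem}\label{tsym}
Let $\zeta_n$ be i.i.d., symmetric and not a.s.\ zero. Let $g_0=0$, and let $g_n/n^\alpha$ be positive and nondecreasing in $n\ge1$ for some $\alpha>0$. Suppose that $X_n=\zeta_n-(g_n-g_{n-1})$, and take $\sigma_n^2=\bbE[\zeta_1^2;|\zeta_1|\le g_n]$. If
\[
\sum_n\bbP[\zeta_1>g_n]<\infty\quad\text{and}\quad J(g)<\infty,
\]
then $\eta_t(\omega)$ is transient for a.e.\ $\omega$. Otherwise it is null-recurrent for a.e.\ $\omega$. If the sign of the perturbation is reversed, `ergodic' replaces `transient'.
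\end{theorem}

All four theorems follow from the next one, in which $\mu_n$ and $\sigma_n^2$ need only approximate truncated moments.

\begin{theorem}\label{tgen}
Let $\mu_n$ be real and $\sigma_n^2\ge0$. Put $Z_n:=X_n-\mu_n$ and $H_n:=\max\{\sqrt{v_n},G_n^+\}$. For some $\kappa\ge3$ let
\[
\beta_n:=\bbE\min\left\{1,\left|\frac{Z_n}{H_n}\right|^\kappa\right\}
+\frac{\big|\bbE[Z_n;|Z_n|\le H_n]\big|}{H_n}
+\frac{\big|\bbE[Z_n^2;|Z_n|\le H_n]-\sigma_n^2\big|}{H_n^2},
\]
and suppose that
\begin{equation}\label{hyp}
\sum_n\beta_n<\infty .
\end{equation}
Then $\eta_t(\omega)$ is transient for a.e.\ $\omega$ if (T) holds, and recurrent for a.e.\ $\omega$ otherwise.

If instead (\ref{hyp}) holds with $G^-$ in place of $G^+$, then $\eta_t(\omega)$ is ergodic for a.e.\ $\omega$ if (E) holds, and non-ergodic for a.e.\ $\omega$ otherwise.
\end{theorem}

When $\mu_n$ and $\sigma_n^2$ are the mean and variance of $X_n$, each term of $\beta_n$ is at most $\bbE|Z_n/H_n|^s$ for any $s\in[2,\kappa]$. So (\ref{hyp}) then follows from
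\begin{equation}\label{mom}
\sum_n\bbE|Z_n/H_n|^s<\infty\quad\text{for some }s\ge2 .
\end{equation}
One might hope that Theorem \ref{tue} holds for all independent environments with finite variances. This is false, and neither (\ref{hyp}) nor (\ref{mom}) can be relaxed by an unbounded factor.

\begin{proposition}\label{sharp}
Let $s>2$ and $0<w_n\to\infty$. There are two independent environments with the same means $\mu_n$ and variances $\sigma_n^2$, both satisfying (T) and $\sum_nw_n^{-1}\bbE|Z_n/H_n|^s<\infty$, such that the walk is a.s.\ transient in the first and a.s.\ null-recurrent in the second.
\end{proposition}

A criterion for completely arbitrary independent environments must therefore use more than means and variances. We do not give one.

\section{Proofs of main results}\label{proofs}

The letters $c$ and $C$ denote positive constants, independent of the indices, whose values may change. We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$.

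We use the Berry--Esseen inequality \cite[Chapter V]{petrov} in the following form. If $W_j$ are finitely many independent centred variables with total variance $\tau^2>0$, then the distribution function of $\tau^{-1}\sum W_j$ differs from $\Phi$ by at most a universal constant times the \emph{Lyapunov ratio} $\tau^{-3}\sum\bbE|W_j|^3$.

The following criterion is classical; see \cite[\S I.12]{chung} or \cite[Section 4.1]{hmw}.

\begin{lemma}\label{bd}
The chain $\eta_t(\omega)$ is transient if and only if $\sum e^{V_n}<\infty$. It is ergodic if and only if $\sum e^{-V_n}<\infty$.
\end{lemma}

Both are tail events of $(X_n)$, so each has probability $0$ or $1$. The next two lemmas serve to simplify the series $J$.

\begin{lemma}\label{compare}
Suppose that $v_n\to\infty$. Let $y_n,y_n'\ge0$ satisfy $|y_n^2-y_n'^2|\le C$ for all large $n$ with $\min\{y_n,y_n'\}\le2\sqrt{\log\log v_n}$. Then $\sum\sigma_n^2v_n^{-1}\Psi(y_n)$ and $\sum\sigma_n^2v_n^{-1}\Psi(y_n')$ converge or diverge together.
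\end{lemma}

\proof For the indicated $n$, the ratio $\Psi(y_n)/\Psi(y_n')$ is bounded away from $0$ and $\infty$. For the other large $n$, both terms are at most $C\sigma_n^2v_n^{-1}(\log v_n)^{-3/2}$, which is summable. \done

\begin{lemma}\label{mono}
Suppose that $v_n\ge cn$ and $m_n=-g_n+O(1)$, where $g_n\ge0$ is nondecreasing.
\begin{itemize}
\item[(a)] If $g_n\ge cn^\alpha$ for some $\alpha>0$ and all large $n$, then $G_n^+=g_n+O(\log g_n)$.
\item[(b)] Condition (T) holds if and only if $J(g)<\infty$.
\end{itemize}
\end{lemma}

\proof In all cases $G_n^+\le g_n+O(1)$. For (a), split $\sum_{k\ge n}e^{-g_k}$ according to whether $ck^\alpha\le2g_n$. There are $O(g_n^{1/\alpha})$ terms of the first kind, each at most $e^{-g_n}$. Each remaining term is at most $e^{-g_n}e^{-ck^\alpha/2}$. This proves (a).

For (b), let $\tilde g$ be any nondecreasing sequence. If $v_n>2$ and $\tilde g_n\le\sqrt{v_n}$, then the indices $j\le n$ with $v_j>v_n/2$ contribute at least $\Psi(\sqrt2)/2$ to $J(\tilde g)$. So $J(\tilde g)<\infty$ forces $\tilde g_n>\sqrt{v_n}$ eventually. Hence either condition in (b) gives $g_n\ge c\sqrt n$ for large $n$. Then $\sum e^{m_n}<\infty$, and by (a) we may apply Lemma \ref{compare} to $g_n/\sqrt{v_n}$ and $G_n^+/\sqrt{v_n}$. \done

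We now prepare the proof of Theorem \ref{tgen}. Until that proof, assume (\ref{hyp}) and assume that $H_n\to\infty$. Write
\[
G_n:=G_n^+,\qquad \phi_n:=H_n/\sqrt{v_n}\ge1,\qquad J:=J(G)=\sum_n\frac{\sigma_n^2}{v_n}\Psi(\phi_n).
\]
The sequence $H_n$ is nondecreasing. All errors will be measured by
\[
\delta_n:=\frac1{H_n}+\sum_{j\ge1}\beta_j\min\left\{\frac{H_j}{H_n},\frac{H_n}{H_j}\right\}.
\]
From the definition, $\delta_n\to0$ and
\begin{equation}\label{d1}
\sum_{j\le n}\beta_jH_j^s\le\delta_nH_n^s\quad(s\ge1),\qquad
\delta_k\le2\delta_n\quad\text{if }H_n/2\le H_k\le2H_n .
\end{equation}
Let $I_l:=\{n:2^l\le H_n<2^{l+1}\}$. Since $\sum_l\min\{x2^{-l},2^l/x\}\le4$ for all $x>0$,
\begin{equation}\label{d2}
\sum_{l:\,I_l\ne\emptyset}\ \max_{n\in I_l}\delta_n<\infty .
\end{equation}

Put $\gamma:=1/(\kappa-2)\in(0,1]$, and define
\[
\hat Z_n:=Z_n\mathbf 1\{|Z_n|\le\gamma H_n/256\},\qquad W_n:=\hat Z_n-\bbE[\hat Z_n],
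\]
\[
S_n:=\sum_{j\le n}W_j,\qquad e_n:=\sum_{j\le n}\bbE[\hat Z_j].
\]
We have $\bbP[Z_n\ne\hat Z_n]\le C\beta_n$, so $V_n-(m_n+e_n+S_n)$ is a.s.\ eventually constant. Moreover,
\[
|\bbE[\hat Z_j]|\le C\beta_jH_j,\qquad |\bbE[W_j^2]-\sigma_j^2|\le C\beta_jH_j^2,\qquad \bbE|W_j|^\kappa\le C\beta_jH_j^\kappa .
\]
Summing with (\ref{d1}) gives
\begin{equation}\label{err}
|e_n|\le CH_n\delta_n,\qquad
\sum_{j\le n}|\bbE[W_j^2]-\sigma_j^2|\le CH_n^2\delta_n,\qquad
\sum_{j\le n}\bbE|W_j|^3\le CH_n^3\delta_n^\gamma .
\end{equation}
The last bound uses H\"older's inequality, with $3=2(1-\gamma)+\kappa\gamma$ and $\Var[S_n]\le CH_n^2$. In particular $\Var[S_n]=v_n+O(H_n^2\delta_n)$ and $\sigma_n^2\le CH_n^2\delta_n^{2\gamma/3}$.

For $n$ large, define $\psi_n>1$ by
\[
\psi_n^2:=32\log(1/\delta_n).
\]
Then $\psi_n^2\le32\log H_n$, and $\psi_n^a\delta_n^b\to0$ for all $a,b>0$. Call $n$ \emph{active} if $\phi_n\le\psi_n$, and \emph{idle} otherwise. Along active indices $H_n^2\le\psi_n^2v_n$, so
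\begin{equation}\label{act}
v_n\to\infty,\qquad H_n^2\delta_n^b=o(v_n/\psi_n^2)\quad\text{for every }b>0 .
\end{equation}

\begin{lemma}\label{tilt}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $\log\bbE[e^{\theta S_n}]=\theta^2v_n/2+o(1)$, uniformly for $0\le\theta\le2\psi_n^2/H_n$.
\item[(b)] Along active indices, $S_n/\sqrt{v_n}$ converges in law to a standard normal variable, and $\bbP[S_n>y\sqrt{v_n}]\sim\bar\Phi(y)$ uniformly for $0\le y\le2\psi_n$.
\end{itemize}
\end{lemma}

\proof Let $\Lambda(\theta):=\log\bbE[e^{\theta S_n}]$, and let $\bbP_\theta$ have density $e^{\theta S_n-\Lambda(\theta)}$. The $W_j$ remain independent under $\bbP_\theta$. For $j\le n$ and $\theta$ as in (a), the truncation gives $e^{\theta W_j}\le\delta_n^{-\gamma/2}$. Also $\bbE[e^{\theta W_j}]\ge1$. Hence, by (\ref{err}),
\[
|\Lambda'''(\theta)|\le\sum_{j\le n}\bbE_\theta|W_j-\bbE_\theta W_j|^3
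\le8\delta_n^{-\gamma/2}\sum_{j\le n}\bbE|W_j|^3\le CH_n^3\delta_n^{\gamma/2}.
\]
Integrating from $0$, we obtain
\begin{gather*}
\Lambda''(\theta)=v_n+O(H_n^2\delta_n^{\gamma/3}),\qquad
\Lambda'(\theta)=\theta v_n+O(H_n\delta_n^{\gamma/3}),\\
\Lambda(\theta)=\theta^2v_n/2+O(\delta_n^{\gamma/3}).
\end{gather*}
This proves (a).

For (b), take $\theta=y/\sqrt{v_n}=y\phi_n/H_n$, which lies in the permitted range. Under $\bbP_\theta$, the variable $Q:=S_n/\sqrt{v_n}-y$ has mean $O(\psi_n\delta_n^{\gamma/3})$, variance $1+O(\psi_n^2\delta_n^{\gamma/3})$ and Lyapunov ratio $O(\psi_n^3\delta_n^{\gamma/2})$. So its distribution function is within $O(\delta_n^{\gamma/4})$ of $\Phi$. The case $y=0$ gives the convergence in law. Since $x\mapsto e^{-yx}\mathbf 1\{x>0\}$ has total variation at most $2$,
\begin{align*}
\bbP[S_n>y\sqrt{v_n}]&=e^{\Lambda(\theta)-y^2}\,\bbE_\theta[e^{-yQ};Q>0]\\
&=e^{-y^2/2+o(1)}\left(e^{y^2/2}\bar\Phi(y)+O(\delta_n^{\gamma/4})\right).
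\end{align*}
As $e^{y^2/2}\bar\Phi(y)\ge c/\psi_n$, the error term is negligible. \done

\begin{lemma}\label{idle}
The idle indices make a finite contribution to $J$. Almost surely, $S_n\le H_n/2$ for all but finitely many idle $n$.
\end{lemma}

\proof For idle $n$ we have $\Psi(\phi_n)\le C\phi_n^{-2}e^{-\phi_n^2/32}\le C\phi_n^{-2}\delta_n$. So the $n$th term of $J$ is at most $C\delta_n\sigma_n^2/H_n^2$. Since $\sum_{n\in I_l}\sigma_n^2\le4^{l+1}$, the first claim follows from (\ref{d2}).

Let $k$ be the last idle index in $I_l$, so that $v_k<H_k^2/\psi_k^2$. If $S_n>H_n/2$ for some idle $n\in I_l$, then $\max_{n\le k}S_n>H_k/4$. Apply Doob's inequality and Lemma \ref{tilt}(a) with $\theta=\psi_k^2/(4H_k)$. The probability of this event is at most
\[
\exp\left(-\psi_k^2/16+\psi_k^2/32+o(1)\right)\le C\delta_k .
\]
Now use (\ref{d2}) and the Borel--Cantelli lemma. \done

If there are infinitely many active indices, we divide them into blocks. Fix $M:=5000$. Let $n_1$ be an active index, and let $n_{i+1}$ be the first active $n$ with $v_n>v_{n_i}(1+M\phi_{n_i}^{-2})$; this exists by (\ref{act}). Let $B_i$ be the set of active indices in $[n_i,n_{i+1})$, and write
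\[
t_i:=v_{n_i},\quad h_i:=H_{n_i},\quad f_i:=\phi_{n_i},\quad U_i:=S_{n_i},\quad a_i:=f_i^{-1}e^{-f_i^2/2}.
\]
For $n\in B_i$ we have $H_n\ge h_i$, and therefore
\begin{equation}\label{block}
t_i\le v_n\le t_i(1+Mf_i^{-2}),\qquad f_i^2-M\le\phi_n^2\le\psi_n^2 .
\end{equation}
If there are only finitely many active indices, there are no blocks and $\sum a_i$ is read as $0$.

\begin{lemma}\label{grid}
We have $J<\infty$ if and only if $\sum a_i<\infty$. Also $\Var[U_j-U_i]\le2(t_j-t_i)$ for all large $i$ and all $j>i$.
\end{lemma}

\proof By (\ref{act}), $\sigma_{n_i}^2=o(t_i/f_i^2)$. With (\ref{block}) this gives $\sum_{n\in B_i}\sigma_n^2\le Ct_i/f_i^2$, and $\Psi(\phi_n)\le C\Psi(f_i)$ on $B_i$. So $B_i$ contributes at most $Ca_i$ to $J$. By Lemma \ref{idle}, $\sum a_i<\infty$ implies $J<\infty$.

Conversely, for $i\ge2$ let $u:=1/(4f_i^2)$ and $A_i:=\{n\le n_i:v_n>(1-u)t_i\}$. On $A_i$ we have $\phi_n^2\le f_i^2/(1-u)\le f_i^2+1$. If $n_{i-1}$ were in $A_i$, then $f_{i-1}^2\le2f_i^2$, and we would get the contradiction
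\[
t_i>(1+2u)t_{i-1}>(1+2u)(1-u)t_i>t_i .
\]
Thus $A_i\subset(n_{i-1},n_i]$, and
\begin{equation}\label{gap}
t_i-t_{i-1}\ge\sum_{n\in A_i}\sigma_n^2\ge\frac{t_i}{4f_i^2}.
\end{equation}
The sets $A_i$ are disjoint, and $A_i$ contributes at least $ca_i$ to $J$. This proves the equivalence.

Finally, (\ref{err}) and (\ref{act}) give $\Var[U_j-U_i]\le t_j-t_i+o(t_j/f_j^2)$. By (\ref{gap}), the error is $o(t_j-t_i)$. \done

\begin{lemma}\label{upper}
If $J<\infty$, then $\phi_n\to\infty$ and, almost surely, $e_n+S_n\le H_n-\sqrt{H_n}$ for all large $n$.
\end{lemma}

\proof By Lemma \ref{grid}, $f_i\to\infty$ if there are blocks. So $\phi_n\to\infty$, by (\ref{block}) and the definition of idle indices.

Let $i$ be large and $k:=\max B_i$. By (\ref{block}), $f_i^2\le2\psi_k^2$. So (\ref{err}), (\ref{act}) and (\ref{block}) give $\Var[S_k-S_n]\le Ct_i/f_i^2$ for $n\in B_i$. By Chebyshev's inequality, $S_k-S_n\ge-C\sqrt{t_i}/f_i$ with probability at least $1/2$. Decomposing according to the first crossing, we get
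\begin{align*}
\bbP\left[\max_{n\in B_i}S_n>h_i(1-f_i^{-2})\right]
&\le2\,\bbP\left[S_k>\sqrt{t_i}\,(f_i-C/f_i)\right]\\
&\le2\,\bbP\left[S_k>\sqrt{v_k}\,(f_i-C'/f_i)\right]\le C''a_i,
\end{align*}
where we used (\ref{block}) and Lemma \ref{tilt}(b).

By the Borel--Cantelli lemma, almost surely, for all large $i$ and $n\in B_i$,
\[
S_n\le H_n(1-f_i^{-2})\le H_n-H_n/(2\psi_n^2).
\]
By Lemma \ref{idle} the last bound also holds for large idle $n$. Both $|e_n|$ and $\sqrt{H_n}$ are $o(H_n/\psi_n^2)$, and the lemma follows. \done

The converse is the step at which the classical test uses regularity of the boundary. We use instead a last-exit decomposition at selected indices, beyond which the boundary grows at least like the fourth root of the variance.

\begin{lemma}\label{lower}
If $J=\infty$, then with positive probability $U_i>x_i:=h_i(1+f_i^{-2})$ for infinitely many $i$.
\end{lemma}

\proof By Lemma \ref{grid}, $\sum a_i=\infty$. Suppose, for a contradiction, that a.s.\ $U_i\le x_i$ for all large $i$. Then $\bbP[U_i>x_i]\to0$, so $f_i\to\infty$ by Lemma \ref{tilt}(b).

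\emph{Step 1: selection of indices.} Call $i$ \emph{good} if $h_jt_j^{-1/4}\ge h_it_i^{-1/4}$ for all $j>i$. Note that $h_jt_j^{-1/4}=f_jt_j^{1/4}\to\infty$. For each $l$, let $j(l)$ be the first minimizer of this quantity over $j\ge l$; then $j(l)$ is good.

If $l<j=j(l)$, then $f_l\ge f_j(t_j/t)^{1/4}$ for $t\in[t_l,t_{l+1}]$. Also $a_l=\Psi(f_l)/f_l^2\le2\Psi(f_l)\log(t_{l+1}/t_l)$. Therefore
\[
\sum_{l<j:\,j(l)=j}a_l\le2\int_0^{t_j}\Psi\left(f_j(t_j/t)^{1/4}\right)\frac{\ud t}t
=8\int_{f_j}^\infty e^{-y^2/2}\,\ud y\le8a_j .
\]
Hence $\sum_{i\text{ good}}a_i=\infty$.

\emph{Step 2: last exits.} Let $y_i:=h_i(1+2f_i^{-2})$, and define
\[
E_i:=\{x_i<U_i\le y_i\},\qquad F_i:=\{y_i+U_j-U_i\le x_j\text{ for all }j>i\}.
\]
These two events are independent. By Lemma \ref{tilt}(b), $\bbP[E_i]\sim(e^{-1}-e^{-2})\bar\Phi(f_i)\ge ca_i$. On $E_i\cap F_i$, the index $i$ is the last $j$ with $U_j>x_j$, so the events $E_i\cap F_i$ are disjoint. It is therefore enough to show that $\bbP[F_i]\ge1/2$ for all large good $i$, since this contradicts Step 1.

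Fix a large good $i$, and let $\ell$ be the first $j$ with $t_j>t_i(1+f_i^3)$.

\emph{Step 3: the indices $i<j<\ell$.} Here $s:=t_j/t_i-1$ lies in $(Mf_i^{-2},f_i^3]$. For $s\ge0$ we have $(1+s)^{1/4}-1\ge\frac16\min\{s,s^{1/4}\}$. Since $i$ is good,
\[
x_j-y_i\ge h_i\left((1+s)^{1/4}-1-2f_i^{-2}\right)\ge\frac{h_i}{12}\min\{s,s^{1/4}\}.
\]
Group these $j$ according to $s\in(u,2u]$, where $u=2^mMf_i^{-2}<f_i^3$ and $m\ge0$. By Kolmogorov's maximal inequality and Lemma \ref{grid}, the probability that $U_j-U_i>x_j-y_i$ for some $j$ in a given group is at most
\[
\frac{144\cdot4ut_i}{h_i^2\min\{u^2,u^{1/2}\}}=\frac{576}{f_i^2}\max\{u^{-1},u^{1/2}\}.
\]
The sum over the groups is at most $1152/M+O(f_i^{-1/2})$, which is below $1/4$ for large $i$.

\emph{Step 4: the indices $j\ge\ell$.} The variable $D:=\sup_{j\ge\ell}(U_j-U_\ell-x_j)$ is independent of $(U_i,U_\ell)$. Our supposition gives $\bbP[U_\ell+D\le0]\to1$ as $i\to\infty$.

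Since $y_i\le3f_i\sqrt{t_i}$ and $t_\ell>f_i^3t_i$, the variable $(y_i-U_i)/\sqrt{t_\ell}$ tends to $0$ in probability. By Lemma \ref{tilt}(b), both $U_\ell/\sqrt{t_\ell}$ and $(y_i+U_\ell-U_i)/\sqrt{t_\ell}$ converge in law to a standard normal variable. Their distribution functions are thus uniformly close. Conditioning on $D$, we obtain
\[
\bbP[y_i+U_j-U_i\le x_j\text{ for all }j\ge\ell]=\bbP[y_i+U_\ell-U_i+D\le0]\to1 .
\]
Steps 3 and 4 give $\bbP[F_i]\ge1/2$ for large good $i$, as required. \done

\proofof{Theorem \ref{tgen}} By Lemma \ref{bd} and the zero--one law, it suffices to show that $\sum e^{V_n}$ converges a.s.\ under (T), and diverges with positive probability otherwise. The statement about ergodicity then follows by changing the signs of $X_n$ and $\mu_n$.

Suppose first that $H_n$ is bounded. Then $\sum e^{m_n}=\infty$, so (T) fails, and $\sum\sigma_n^2<\infty$. By (\ref{hyp}) and the three-series theorem, $\sum Z_n$ converges a.s. Hence $\sum e^{V_n}=\infty$ a.s.

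Now let $H_n\to\infty$. If $\sum e^{m_n}=\infty$, then $v_n\to\infty$ and $\phi_n=1$, so $J=\Psi(1)\sum\sigma_n^2/v_n=\infty$. Thus (T) is equivalent to $J<\infty$. We may replace $V_n$ by $V_n':=m_n+e_n+S_n$.

Suppose that $J<\infty$. By Lemma \ref{upper}, $H_n=G_n$ for large $n$, and a.s.\ $V_n'\le m_n+G_n-\sqrt{G_n}$ for large $n$. The definition of $G_n$ gives $\sum_{n:\,l\le G_n<l+1}e^{m_n}\le e^{-l}$. So a tail of $\sum e^{V_n'}$ is bounded by $\sum_{l\ge0}e^{1-\sqrt l}<\infty$.

Suppose that $J=\infty$, and let $n=n_i$ with $i$ large. Since $\sum_{k\ge n}e^{m_k}\ge e^{-H_n}$, there is a least $n'\ge n$ such that
\[
\Sigma:=\sum_{k=n}^{n'}e^{m_k}\ge\tfrac12e^{-H_n}.
\]
By minimality, $G_k\le H_n+\log2\le2H_n$ for $n\le k\le n'$. We claim that
\begin{equation}\label{third}
\bbP[e_k+S_k-S_n\ge-H_n/\phi_n^2]\ge1/3\qquad(n\le k\le n').
\end{equation}
Write $\tau^2:=\Var[S_k-S_n]$ and $b:=H_n/(2\phi_n^2)$, and consider two cases.

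If $H_k\le2H_n$, then $|e_k|\le CH_n\delta_n\le b$, because $n$ is active. When $\tau^2\le b^2/2$, Chebyshev's inequality gives (\ref{third}). When $\tau^2>b^2/2$, the Lyapunov ratio of $S_k-S_n$ is $O(\psi_n^6\delta_n^\gamma)$ by (\ref{d1}) and (\ref{err}), and the Berry--Esseen inequality gives (\ref{third}).

If $H_k>2H_n$, then $H_k^2=v_k>4v_n$, so $\tau^2\ge H_k^2/2$ by (\ref{err}). The Lyapunov ratio is then $O(\delta_k^\gamma)$ and $|e_k|\le C\delta_k\tau$. The Berry--Esseen inequality again gives (\ref{third}).

Let $\Sigma'$ be the sum of $e^{m_k}$ over those $k\in[n,n']$ for which the event in (\ref{third}) occurs. It is independent of $W_1,\ldots,W_n$. Since $0\le\Sigma'\le\Sigma$ and $\bbE[\Sigma']\ge\Sigma/3$, we have $\bbP[\Sigma'\ge\Sigma/6]\ge1/6$. If $U_i>x_i$ and $\Sigma'\ge\Sigma/6$, then
\[
\sum_{k\ge n}e^{V_k'}\ge e^{H_n}\Sigma'\ge1/12 .
\]
Decomposing according to the first $i$ with $n_i\ge N$ and $U_i>x_i$, we find for all large $N$ that
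\[
\bbP\left[\sum_{k\ge N}e^{V_k'}\ge\frac1{12}\right]\ge\frac16\,\bbP[U_i>x_i\text{ for infinitely many }i].
\]
The right side is positive by Lemma \ref{lower}, and it does not depend on $N$. So the series diverges with positive probability. \done

\proofof{Theorem \ref{tue}} For either choice of sign, $H_n\ge\sqrt{v_n}$. As the $Z_n$ are uniformly bounded,
\[
\sum_n\bbE|Z_n/H_n|^3\le C\sum_n\sigma_n^2v_n^{-3/2}<\infty .
\]
So (\ref{mom}) holds, and both parts of Theorem \ref{tgen} apply. \done

\proofof{Theorem \ref{tmw}} We apply Theorem \ref{tue}. Here $\sigma_n^2=\sigma^2+O(\chi(n))$, so $v_n\sim\sigma^2n$ and $\sigma_n^2/v_n\sim1/n$. If all $\lambda_r$ vanish, then $m_n$ is bounded by (\ref{taylor}), and both (T) and (E) fail.

Otherwise $\mu_n=\lambda_r\chi(n)^r(1+O(\chi(n)))$ for large $n$. Suppose that $\lambda_r<0$; the other case is symmetric. Then $m_n=-g_n+O(1)$, so (E) fails. By Lemma \ref{mono}, (T) is equivalent to $J(g)<\infty$.

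Whenever $g_n\le n^{2/3}$, H\"older's inequality gives
\[
|v_n-\sigma^2n|\le C+Cn^{1-1/r}\left(\sum_{j\le n}\chi(j)^r\right)^{1/r}\le Cn^{1-1/(3r)} .
\]
Lemma \ref{compare}, applied to $g_n/\sqrt{v_n}$ and $g_n/(\sigma\sqrt n)$, now shows that $J(g)<\infty$ if and only if $K<\infty$.

For the last assertion, let $\tilde g_n:=|\lambda_r|\sum_{j\le n}\chi(j)^r$. Splitting the sum at $j=n^{1/4}$, we get
\[
|g_n-\tilde g_n|\le C+C\sum_{j\le n}\chi(j)^{r+1}\le Cn^{1/4}+\frac{C\tilde g_n}{\log\log n}.
\]
So $|g_n^2-\tilde g_n^2|=O(n)$ whenever $\min\{g_n,\tilde g_n\}=O(\sqrt{n\log\log n})$, and Lemma \ref{compare} applies again. \done

\proofof{Theorem \ref{tvar}} For either choice of sign, $H_n\ge c\sqrt n$ for some $c\in(0,1]$. Take $\kappa=3$. Using $\bbE[Z_n]=0$ for the second term of $\beta_n$, we have
\[
\beta_n\le\bbE\min\left\{1,\frac{\Xi^3}{c^3n^{3/2}}\right\}
+\frac{\bbE[\Xi;\Xi>c\sqrt n]}{c\sqrt n}+c^{-2}\,\bbP[\Xi>c\sqrt n].
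\]
By Fubini's theorem, the sum over $n$ of each term is at most $C\bbE[\Xi^2]$. Now apply Theorem \ref{tgen}. \done

\proofof{Theorem \ref{tsym}} Choose $\kappa\ge\max\{3,2/\alpha\}$. For $b,x>0$ let $N:=\#\{n\ge1:bg_n<x\}$. Then $bg_n\ge x(n/(N+1))^\alpha$ for $n>N$, so $\sum_n\min\{1,(x/(bg_n))^\kappa\}\le2N+2$. Taking $x=|\zeta_1|$ and averaging gives
\[
\sum_n\bbP[|\zeta_1|>bg_n]\le\sum_n\bbE\min\left\{1,\left|\frac{\zeta_1}{bg_n}\right|^\kappa\right\}
\le2+2\sum_n\bbP[|\zeta_1|>bg_n].
\]
Finiteness of the middle sum does not depend on $b$. Hence all these sums are finite if and only if $\sum\bbP[\zeta_1>g_n]<\infty$.

If the walk is transient, then $V_n\to-\infty$, so a.s.\ $\zeta_1+\cdots+\zeta_n\le g_n$ eventually. By symmetry the same holds for the absolute value, and so $|\zeta_n|\le2g_n$ eventually. The second Borel--Cantelli lemma shows that the sums above are finite.

Now assume that they are finite, and take $\mu_n=g_{n-1}-g_n$. We have $v_n\ge cn$, and Lemma \ref{mono}(a) gives $H_n\ge g_n/2$ for large $n$. So the first term of $\beta_n$ is summable. The second vanishes by symmetry, and the third is at most $4\bbP[|\zeta_1|>g_n/2]$. By Theorem \ref{tgen} and Lemma \ref{mono}(b), the walk is transient if and only if $J(g)<\infty$.

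Since $\bbP[V_n\le0]\ge1/2$ for all $n$, the walk is a.s.\ not ergodic. Reversing the perturbation replaces the law of $(V_n)$ by that of $(-V_n)$, which gives the last statement. \done

\proofof{Proposition \ref{sharp}} Take $\mu_n=-1$, so that $H_n\ge G_n^+=n+\log(1-e^{-1})\ge n/2$. Choose sites $k_1<k_2<\cdots$ with $k_{i+1}\ge10k_i$ and $w_{k_i}\ge i$, and let $Z_n=0$ at all other sites. In the first environment, let $Z_{k_i}=\pm2k_i/\sqrt i$ with equal probabilities. In the second, let $Z_{k_i}$ take each of the values $\pm2k_i$ with probability $1/(2i)$, and the value $0$ otherwise.

In both cases $\sigma_{k_i}^2=4k_i^2/i$ and $v_{k_i}\le Ck_i^2/i$. So $J(G^+)\le\sum_i\Psi(c\sqrt i)<\infty$, and (T) holds.

In the first environment, $\bbE|Z_{k_i}/H_{k_i}|^s\le4^si^{-s/2}$. Hence (\ref{mom}) holds and the walk is a.s.\ transient.

In the second, $w_{k_i}^{-1}\bbE|Z_{k_i}/H_{k_i}|^s\le4^si^{-2}$, which is summable. Almost surely $Z_{k_i}=2k_i$ for infinitely many $i$, and for such $i$ we have $V_{k_i}\ge k_i-2\sum_{j<i}k_j>0$. On the other hand, $V_{k_i-1}\le1-k_i+2\sum_{j<i}k_j<0$ for all $i\ge2$. Both series in Lemma \ref{bd} diverge, so the walk is a.s.\ null-recurrent. \done

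\end{document}
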